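\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\supp}{\mathop{\mathrm{supp}}\nolimits}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\Fix}{\mathrm{Fix}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{On Kato's fixed point criterion for actions on finite-dimensional CAT(0) spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of Kato's criterion for a group element to be elliptic in semi-simple actions on finite-dimensional CAT(0) spaces.
The proof places the vertices of a cube in opposite horoballs and applies Lebesgue's covering theorem.
It needs no splitting theorem and no induction on the dimension, and it gives the optimal dimension bound.
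The same lemma on cubes yields the fixed point theorem for Thompson's groups $T$ and $V$.
\end{abstract}

\section{Introduction}

A geodesic metric space is CAT(0) if distances in each geodesic triangle are at most the corresponding distances in its Euclidean comparison triangle.
Trees are basic examples, and Serre's property $\mathrm{FA}$ has an analogue in every dimension (\cite{Farb}).
A group has {\it property $\mathrm{F}\mathcal{A}_k$ for semi-simple actions} if it fixes a point whenever it acts semi-simply on a complete CAT(0) space of dimension $k$.
Throughout, $\dim$ is the topological (covering) dimension.

Bridson established this property for the mapping class group of a closed orientable surface of genus greater than $k$ (\cite{B1}).
Genevois showed that Thompson's group $V$ fixes a point in every action on a finite-dimensional CAT(0) cube complex (\cite{Genevois}).
Kato then treated semi-simple actions of $T$, $V$ and related groups on all finite-dimensional complete CAT(0) spaces (\cite{Kato}, \cite{Kato2}).
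These results of Kato rest on the following criterion.
For a group $H$ acting on a set, $\supp(H)$ denotes the set of points moved by some element of $H$.

\begin{theorem}[\cite{Kato}, Theorem 1.1]\label{main}
Suppose that a group $G$ acts faithfully on a set $A$, and that we are given $s\in G$, subgroups
$\langle s\rangle=H_0<H_1<\cdots<H_{k+1}=G$, and elements $g_i\in H_{i+1}$ such that, for $1\leq i\leq k$,
\begin{itemize}
\item[$(i)$] $H_i$ has no nontrivial homomorphism to $\mathbb{R}$, and
\item[$(ii)$] $g_i(\supp(H_i))$ is disjoint from $\supp(H_i)$.
\end{itemize}
Then $s$ fixes a point in every semi-simple action of $G$ on a complete CAT(0) space of dimension $k$.
\end{theorem}

In this article we give a simpler proof of Theorem~\ref{main}.
Its idea is visible for the coordinate translations $s_1,\dots,s_n$ of $\mathbb{R}^n$.
The half-spaces $\{x_i\geq 1\}$ and $\{x_i\leq -1\}$ are disjoint, but the orbit points $s_1^{\pm N}\cdots s_n^{\pm N}x$ show that any choice of one half-space for each $i$ has nonempty intersection.
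By Lebesgue's covering theorem, this pattern of convex sets cannot occur in dimension less than $n$.
In a CAT(0) space, horoballs serve as the half-spaces.

The proof shows more than is stated.
If $k\geq1$ and $s$ is hyperbolic in an isometric action of $G$ on any CAT(0) space $X$, complete or not, then $\dim(X)\geq 2^k$.
This bound is attained (Remark~\ref{sharp}), and condition $(i)$ is needed only for $i=1$.
We also recover the principal application.

\begin{corollary}[\cite{Kato}, Corollary 1.3]\label{thompson}
For every $k$, the groups $T$ and $V$ have property $\mathrm{F}\mathcal{A}_k$ for semi-simple actions.
\end{corollary}

The proof of Theorem~\ref{main} in \cite{Kato} is an induction on the dimension.
It relies on the isometric splitting $\Min(s)=Y\times\mathbb{R}$, the compatibility of this splitting with the centralizer of $s$, the inheritance of semi-simplicity by the action on $Y$, and the product formula $\dim(Y\times\mathbb{R})=\dim(Y)+1$.
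The closest later argument known to us is in \cite[Section 5]{B2}, where Bridson excludes hyperbolic elements from actions of direct products, as we do in Proposition~\ref{product}.
It also proceeds through the splitting of minimal sets.
We use none of these tools, nor the flat torus theorem, and we never pass to a subspace or a factor of $X$.
For Corollary~\ref{thompson}, we also dispense with the general bootstrap lemma of \cite{B1} and with generating sets of arbitrarily small support.

The two lemmas of Section~2 are not new, although we prove them from first principles.
Lemma~\ref{cube} is the case of Bridson's Helly-type theorem in which the nerve is a join of $0$-spheres (\cite[Section 3]{B1}, \cite[Section 2]{B3}); an elementary approach to Helly's theorem in a similar spirit is in \cite{Ivanov}.
The homomorphism in Lemma~\ref{horoballs} is the familiar Busemann character (see \cite{CM}).
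Our contribution is to apply the first lemma to pairs of opposite horoballs, so that a single argument controls both hyperbolic elements and fixed point sets.

\section{Convex subsets of CAT(0) spaces and the fixed point criterion}

Let $(X,d)$ be a CAT(0) space.
Geodesics in $X$ are unique and depend continuously on their endpoints, local geodesics are geodesics, and each function $d(\cdot,p)$ is convex (\cite[II.1.4 and II.2.2]{BH}).
Any four points satisfy the standard inequality
\begin{equation}\label{quad}
d(x,x')^2+d(y,y')^2\leq d(x,y)^2+d(y,x')^2+d(x',y')^2+d(y',x)^2 .
\end{equation}
Indeed, if $z$ is the midpoint of $[x,x']$, the CAT(0) inequality gives
$2d(w,z)^2\leq d(w,x)^2+d(w,x')^2-\frac12 d(x,x')^2$ for every $w$.
Add the cases $w=y$ and $w=y'$, and use $d(y,y')^2\leq 2d(y,z)^2+2d(y',z)^2$.

For an isometry $s$, put $|s|=\inf_x d(x,sx)$, and let $\Min(s)$ be the set of points where the infimum is attained.
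If $\Min(s)\neq\emptyset$, then $s$ is {\it elliptic} when $|s|=0$ and {\it hyperbolic} when $|s|>0$.
An action is {\it semi-simple} if every element is of one of these two types.
For $s$ hyperbolic and $q\in\Min(s)$, the midpoint $z$ of $[q,sq]$ satisfies $|s|\leq d(z,sz)\leq d(z,sq)+d(sq,sz)=|s|$.
So the segments $[s^mq,s^{m+1}q]$ form a local geodesic, hence a geodesic, and
\begin{equation}\label{axis}
d(q,s^mq)=m|s|\qquad(m\geq0).
\end{equation}

By definition, $\dim(X)<n$ if every finite open cover of $X$ has a finite open refinement in which no $n+1$ members have a common point.
Our only topological input is the classical reason why an $n$-cube has dimension at least $n$.

\medskip
\noindent{\bf Lebesgue's covering theorem} (\cite[Theorem IV.2]{HW}).
{\it If $[-1,1]^n$ is covered by finitely many open subsets, none of which meets two opposite faces, then some $n+1$ of them have a common point.}

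\medskip
\noindent The version for closed sets given in \cite{HW} implies this one by shrinking the cover.

\begin{lemma}\label{cube}
For $1\leq i\leq n$, let $C_i^+$ and $C_i^-$ be disjoint closed convex subsets of $X$.
If $C_1^{e_1}\cap\cdots\cap C_n^{e_n}\neq\emptyset$ for every choice of signs $e=(e_1,\dots,e_n)$, then $\dim(X)\geq n$.
\end{lemma}

\begin{proof}
Regard each $e$ as a vertex of $[-1,1]^n$, and choose a point $\varphi(e)$ in $\bigcap_i C_i^{e_i}$.
Extend $\varphi$ to a continuous map $[-1,1]^n\to X$ one coordinate at a time, sending each new coordinate segment to the constant-speed geodesic between the images of its ends.
By convexity, each step preserves the property that $\varphi(t)\in C_i^{\pm}$ whenever $t_i=\pm1$.

Since $C_i^+\cap C_i^-=\emptyset$, the $2^n$ open sets $X\setminus\bigcup_i C_i^{e_i}$ cover $X$.
A member $W$ of a finite open refinement misses one of $C_i^+$, $C_i^-$ for each $i$, so $\varphi^{-1}(W)$ does not meet two opposite faces.
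By Lebesgue's theorem, some $n+1$ members of the refinement have a common point.
\end{proof}

\begin{lemma}\label{horoballs}
For every hyperbolic isometry $s$ of $X$, there are disjoint closed convex sets $C^+,C^-\subset X$ such that
\begin{itemize}
\item[$(1)$] for each $x\in X$, we have $s^{\pm N}x\in C^{\pm}$ for all large $N$, and
\item[$(2)$] $C^+$ and $C^-$ are invariant under every group $K$ of isometries that centralizes $s$ and has no nontrivial homomorphism to $\mathbb{R}$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\ell=|s|$. For $q\in\Min(s)$, consider the Busemann function
\[
b_q(x)=\lim_{m\to\infty}\bigl(d(x,s^mq)-m\ell\bigr).
\]
The sequence is nonincreasing, and is bounded below by \eqref{axis}.
Its limit is convex and $1$-Lipschitz, and $b_q(sx)=b_q(x)-\ell$.

For $p,q\in\Min(s)$, the difference $b_q-b_p$ is constant.
To see this, put $x'=s^mq$ and $y'=s^mp$ in \eqref{quad}.
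We have $d(x',y')=d(q,p)$ and $d(x,s^mq)^2=m^2\ell^2+2m\ell\, b_q(x)+o(m)$, and similarly for the other three unbounded terms.
Comparing coefficients of $m$ gives $b_q(x)+b_p(y)\leq b_q(y)+b_p(x)$, and exchanging $x$ and $y$ gives equality.

Fix $p\in\Min(s)$ and put $b^+=b_p$.
If $h\in K$, then $h^{-1}p\in\Min(s)$ and $b^+\circ h=b_{h^{-1}p}=b^++\chi(h)$ for a constant $\chi(h)$.
The map $\chi\colon K\to\mathbb{R}$ is a homomorphism, hence zero, so $b^+$ is $K$-invariant.
Define $b^-$ in the same way from $s^{-1}$ and the same point $p$.
Then the horoballs $C^\pm=\{b^\pm\leq-1\}$ satisfy $(1)$ and $(2)$.
They are disjoint, because $d(x,s^mp)+d(x,s^{-m}p)\geq 2m\ell$ by \eqref{axis}, and so $b^++b^-\geq0$.
\end{proof}

\begin{proposition}\label{product}
Let $K_1,\dots,K_n$ be pairwise commuting groups of isometries of $X$ with no nontrivial homomorphisms to $\mathbb{R}$.
If each $K_i$ contains a hyperbolic isometry $s_i$, then $\dim(X)\geq n$.
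\end{proposition}

\begin{proof}
Let $C_i^\pm$ be the sets given by Lemma~\ref{horoballs} for $s_i$.
Fix $x\in X$, and take $N$ so large that $s_i^{\pm N}x\in C_i^\pm$ for all $i$.
For $j\neq i$, the isometry $s_j$ commutes with $s_i$ and preserves $C_i^\pm$.
Hence $s_1^{e_1N}\cdots s_n^{e_nN}x\in\bigcap_i C_i^{e_i}$ for every choice of signs, and Lemma~\ref{cube} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $k=0$, the space is a point. Let $k\geq1$.
By $(ii)$ and faithfulness, the subgroups $H_i$ and $g_iH_ig_i^{-1}$ of $H_{i+1}$ commute.
So a family of pairwise commuting conjugates of $H_1$ in $H_i$, together with its conjugate by $g_i$, is such a family of twice the size in $H_{i+1}$.
Thus $G$ contains a family of $2^k$ pairwise commuting conjugates of $H_1$, each containing a conjugate of $s$.
If $s$ were hyperbolic, $(i)$ and Proposition~\ref{product} would give $\dim(X)\geq2^k>k$.
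Therefore $s$ is elliptic.
\end{proof}

\begin{remark}\label{sharp}\upshape
The bound $2^k$ is optimal.
Let $H_1$ be the infinite dihedral group acting on $A_1=\mathbb{Z}$, and let $s$ be a nontrivial translation.
Let $H_{i+1}=(H_i\times H_i)\rtimes\langle g_i\rangle$ act on $A_{i+1}=A_i\sqcup A_i$, where the involution $g_i$ exchanges the two copies, and embed $H_i$ as the first factor.
Each $H_i$ is generated by involutions, so $(i)$ and $(ii)$ hold with $A=A_{k+1}$.
Starting from the action of $H_1$ on $\mathbb{R}$ and taking products, we obtain an action of $H_{k+1}$ on $\mathbb{R}^{2^k}$ in which $s$ is hyperbolic.
This action is semi-simple, as is every isometric action on a Euclidean space.
\end{remark}

\section{Application to Thompson's groups}

Identify $[0,1)$ with $S^1=\mathbb{R}/\mathbb{Z}$, and call $[a/2^b,(a+1)/2^b)\subset[0,1)$ a {\it standard interval}, for integers $a,b\geq 0$.
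The group $V$ consists of the bijections that carry the pieces of one finite partition of $[0,1)$ into standard intervals onto the pieces of another, by increasing affine maps.
Its subgroups $T$ and $F$ consist of the homeomorphisms of $S^1$ and of $[0,1)$, respectively.
We use the following facts from \cite{CFP}: $F$ and $V$ are finitely generated; $[F,F]$ and $V$ are infinite simple groups; and $[F,F]$ consists of the elements of $F$ that are the identity near $0$ and $1$.

Let $G$ be $T$ or $V$.
A {\it dyadic arc} is a nonempty proper arc $I=[a,b)$ of $S^1$ with dyadic rational endpoints.
We write $G_I$ for the group of elements of $G$ supported in $I$.
Every dyadic arc, and also $[0,1)$, can be cut into $m$ standard intervals for all large $m$.
Matching such pieces in order shows the following.
\begin{itemize}
\item[(a)] $T_I\cong F$ and $V_I\cong V$, through an order-preserving identification of $I$ with $[0,1)$.
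\item[(b)] Given two partitions of $S^1$ into equally many dyadic arcs, listed in cyclic order, some element of $T$ maps the first to the second, arc by arc.
It can be chosen affine on each standard interval of the first list whose partner is also standard.
\end{itemize}

In a complete CAT(0) space, a group of isometries with a bounded orbit fixes a point (\cite[II.2.8]{BH}).
Since $d(x,h_1\cdots h_rx)\leq\sum_j d(x,h_jx)$, it follows that
\begin{itemize}
\item[(c)] a group of isometries of a complete CAT(0) space has a fixed point if it is a finite union of products $K_1\cdots K_r$ of subgroups having fixed points.
\end{itemize}

\begin{lemma}\label{arc}
If $G$ acts semi-simply on a finite-dimensional complete CAT(0) space $X$, then $G_I$ has a fixed point for every dyadic arc $I$.
\end{lemma}

\begin{proof}
Take a dyadic arc $J$ whose interior contains the closure of $I$.
By (a) and the facts above, $H=[G_J,G_J]$ is infinite and simple, and contains $G_I$.
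In particular, $H$ has no nontrivial homomorphism to $\mathbb{R}$.
Let $n>\dim(X)$.
By (b), there are $t_1,\dots,t_n\in T$ such that the arcs $t_iJ$ are disjoint, so the groups $t_iHt_i^{-1}$ commute pairwise.
By Proposition~\ref{product}, every element of $H$ is elliptic.

We now use the simplest case of the bootstrap argument of \cite{B1}.
Suppose that $P,Q<H$ have nonempty fixed point sets, and consider the closed convex sets $C_i^+=t_i\Fix(P)$ and $C_i^-=t_i\Fix(Q)$.
Each intersection $\bigcap_iC_i^{e_i}$ is the fixed point set of a product of commuting groups having fixed points, so it is nonempty by (c).
As $n>\dim(X)$, Lemma~\ref{cube} forces $C_i^+\cap C_i^-\neq\emptyset$ for some $i$.
Thus $\langle P,Q\rangle$ has a fixed point.
Adjoining the finitely many generators of $G_I$ one at a time proves the lemma.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{thompson}]
Take standard intervals $E_1,E_2,E_3$ with disjoint closures in $S^1$, and let $G_i$ be the pointwise stabilizer of $E_i$ in $G$.
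Each $G_i$ has a fixed point by Lemma~\ref{arc}.
By (c), it suffices to check the following factorization, which is of a standard kind:
\[
G=G_2G_1G_2\cup G_3G_1G_2 .
\]
Given $g\in G$, choose a standard interval $D\subset E_1$ that $g$ maps affinely onto a standard interval.
Take $D$ so short that $gD$ and $E_j$ have disjoint closures for some $j\in\{2,3\}$.
By (b), some $u\in G_2$ maps $E_1$ affinely onto $D$, and some $v\in G_j$ maps $E_1$ affinely onto $gD$.
Then $v^{-1}gu\in G_1$, so $g\in G_jG_1G_2$.
\end{proof}

\end{document}
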